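\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\rig}{\rightarrow}
\newcommand{\class}[1]{\mathsf{#1}}
\newcommand{\alg}[1]{{\boldsymbol{#1}}}
\newcommand{\sbA}{\alg{A}}
\newcommand{\sbB}{\alg{B}}
\newcommand{\sbC}{\alg{C}}
\newcommand{\sbD}{\alg{D}}
\newcommand{\sbE}{\alg{E}}
\newcommand{\sbF}{\alg{F}}
\newcommand{\sbS}{\alg{S}}
\newcommand{\VVV}{\mathbb{V}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\HHH}{\mathbb{H}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\III}{\mathbb{I}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\PPU}{\mathbb{P}_{\!\textsc{u}}}
\newcommand{\Rf}{\textup{R}}
\newcommand{\Ret}{\textup{Ret}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
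\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}
\title[Structural Completeness and De Morgan Monoids]{Structurally Complete Varieties\\of De Morgan Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{(Hereditary) structural completeness, De Morgan monoid, Dunn monoid, relevance logic, undecidability.}

\begin{abstract}
Outside a known countable family, every structurally complete (SC) variety of De Morgan monoids lies within a variety $\class{M}$, isolated by Moraschini, Raftery and Wannenburg. We confirm their conjecture that $\class{M}$ is not SC, and we show that only one of the $68$ maximal passively structurally complete quasivarieties of De Morgan monoids is SC. A subvariety of $\class{M}$ is proved to be hereditarily SC if the neutral element has at most two strict lower bounds in each irreducible member. This yields $2^{\aleph_0}$ SC varieties. When three strict lower bounds are allowed, hereditary structural completeness becomes $\Pi^0_2$-complete for finitely based varieties, and structural completeness becomes $\Pi^0_2$-hard, even in the semilinear case. Consequently, the structurally complete finitely axiomatized extensions of the relevance logic $\mathbf{R^t}$ can be neither recognized nor enumerated by an algorithm.
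\end{abstract}

\maketitle

\section{Introduction}

A logic is \emph{structurally complete} (SC) if it can derive every rule under which its theorems are closed. It is \emph{hereditarily} so (HSC) if its extensions are all SC, and \emph{passively} so (PSC) if it derives the rules whose premises cannot be turned into theorems by a substitution. For algebraizable logics, these are properties of quasivarieties, and
\[
\textup{HSC}\;\Longrightarrow\;\textup{SC}\;\Longrightarrow\;\textup{PSC}.
\]
In some familiar settings, the strongest of the three has a finite description. Citkin characterized the HSC varieties of Heyting algebras \cite{Cit78} and of Brouwerian algebras \cite{Cit20} by the omission of finitely many finite algebras, and Rybakov \cite{Ryb95} did likewise for K4-algebras.

The axiomatic extensions of the relevance logic $\mathbf{R^t}$ \cite{AB75} correspond to the varieties of De Morgan monoids. Moraschini, Raftery and Wannenburg \cite{MRWc} classified the PSC varieties of these algebras, and found the $68$ maximal PSC quasivarieties (Theorem~\ref{known} below). Their classification settles structural completeness as well, except among the subvarieties of one variety, $\class{M}$. There, they exhibited $2^{\aleph_0}$ structurally incomplete varieties, and they had shown earlier that the join of six small subvarieties of $\class{M}$ is HSC \cite{MRWb}. They conjectured that $\class{M}$ is not SC, and that the same is true of the maximal PSC quasivariety $\class{N}$ containing it.

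This paper addresses the case that they left open. Let us say that a variety of De Morgan monoids has \emph{rank at most} $n$ if the neutral element $e$ has at most $n$ strict lower bounds in each finitely subdirectly irreducible member. A variety is \emph{semilinear} if it is generated by totally ordered algebras.

\begin{Theorem}\label{main}\
\begin{enumerate}
\item\label{main1} The variety\/ $\class{M}$ is not SC. Of the\/ $68$ maximal PSC quasivarieties of De Morgan monoids, only the variety of odd Sugihara monoids is SC. In particular, $\class{N}$ is not SC.
\item\label{main2} Every subvariety of\/ $\class{M}$ of rank at most\/ $2$ is HSC, and there are\/ $2^{\aleph_0}$ such varieties. The bound is sharp: $\class{M}$ has\/ $2^{\aleph_0}$ structurally incomplete subvarieties of rank\/ $3$.
\item\label{main3} For finitely based varieties of De Morgan monoids, the property of being HSC is\/ $\Pi^0_2$-complete, and that of being SC is\/ $\Pi^0_2$-hard. This is already so for the semilinear subvarieties of\/ $\class{M}$ of rank at most\/ $3$.
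\end{enumerate}
\end{Theorem}

The three items are proved in Section~\ref{nesting section}, in Corollary~\ref{rank 2} and Theorem~\ref{continuum}, and in Corollary~\ref{complete}, respectively. The last one shows that neither the PSC classification of \cite{MRWc} nor Citkin's theorem has an analogue for the SC or HSC varieties of De Morgan monoids (Remark~\ref{no classification}). It does not give the exact complexity of structural completeness, for which our upper bound is only $\Pi^0_3$.

For comparison with (\ref{main2}), the question whether there are uncountably many SC varieties of Heyting algebras is listed as open in \cite[Problem~2]{Cit25}. Item (\ref{main3}) belongs to the study of undecidable properties of finitely axiomatized logics, developed by Thomason and Chagrov; see \cite[Ch.\,17]{CZ97} and, for recent work, \cite{CT26}. Our argument does not use the undecidability of relevance logic itself \cite{Urq84}.

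\section{Preliminaries}

The class operators $\III,\HHH,\SSS,\PPP,\PPU$ have their usual meanings, while $\VVV$ and $\QQQ$ denote varietal and quasivarietal generation. We abbreviate `finitely subdirectly irreducible' as FSI, and we count trivial algebras as FSI. A subdirectly irreducible member of $\QQQ(\class{L})$ always belongs to $\III\SSS\PPU(\class{L})$. In a congruence distributive variety, the FSI members of $\VVV(\class{L})$ belong to $\HHH\SSS\PPU(\class{L})$, by \emph{J\'onsson's Theorem} \cite{Jon67}. We write $\omega=\{0,1,2,\dots\}$.

A quasivariety $\class{K}$ is SC iff $\class{K}=\QQQ(\sbF)$, where $\sbF$ is its free $\aleph_0$-generated algebra. A variety is HSC iff all of its subquasivarieties are varieties. (See \cite{Ber91} and \cite[Sec.\,6]{MRWc}.) If $\VVV(\class{L})=\VVV(\class{K})$, then $\sbF\in\III\SSS\PPP(\class{L})$, which gives the following test.

\begin{Fact}\label{test}
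If\/ $\VVV(\class{L})=\VVV(\class{K})$, then the quasi-equations valid in\/ $\class{L}$ hold in\/ $\sbF$, and if\/ $\class{K}$ is SC, then\/ $\class{K}\subseteq\QQQ(\class{L})$.
\end{Fact}

A \emph{Dunn monoid} $\langle A;\cdot,\rig,\wedge,\vee,e\rangle$ consists of a distributive lattice and a commutative monoid, such that $a\leqslant a^2$, and $ab\leqslant c$ iff $b\leqslant a\rig c$. We refer to $\cdot$ as \emph{fusion}, and put $a\leftrightarrow b=(a\rig b)\wedge(b\rig a)$. A \emph{De Morgan monoid} $\langle A;\cdot,\wedge,\vee,\neg,e\rangle$ is defined in the same way, except that the law for $\rig$ is replaced by $\neg\neg a=a$ and
\begin{equation}\label{involution}
ab\leqslant c\;\Longleftrightarrow\;a\cdot\neg c\leqslant\neg b.
\end{equation}
It becomes a Dunn monoid when $a\rig b$ is defined as $\neg(a\cdot\neg b)$. We write $f=\neg e$, and $\class{DMM}$ for the variety of De Morgan monoids. The members of $\class{DMM}$ with $e=f$ are the \emph{odd Sugihara monoids}; they form an HSC variety $\class{OSM}$ \cite[Thm.\,8.2]{MRWc}.

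Four small De Morgan monoids will be needed. These are the two-element Boolean algebra $\mathbf{2}$; the odd Sugihara monoid $\sbS_3$ on $-1<0<1$, where $e=0$; the chain $\sbC_4$ on $\neg(f^2)<e<f<f^2$; and the algebra $\sbD_4$, which has the same four elements, with $e$ and $f$ incomparable.

The following facts can be found in \cite{GJKO07}, \cite{MRW} and \cite[Sec.\,2]{MRWb}. The first three apply to algebras $\sbA$ of either kind.
\begin{itemize}
\item[(I)] If $a,b\leqslant e$, then $ab=a\wedge b$. If $\sbA$ has a least element $\bot$, then $a\bot=\bot$ for all $a$.
\item[(II)] Each $d\leqslant e$ determines a congruence, \emph{modulo} $d$, which identifies $a$ with $b$ iff $d\leqslant a\leftrightarrow b$. The class of $a$ is the interval $[da,\,d\rig a]$, and the factor algebra is denoted by $\sbA/d$. If $e$ has only finitely many lower bounds, then there are no other congruences. The algebra $\sbA$ is simple iff $e$ has exactly one strict lower bound. Both varieties are congruence distributive and have the congruence extension property.
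\item[(III)] $\sbA$ is FSI iff $e$ is join-prime.
\item[(IV)] In an FSI De Morgan monoid, each element $a$ satisfies $e\leqslant a$ or $a\leqslant f$. If there are extrema $\bot,\top$, then $a\top=\top$ for $a\neq\bot$, and $\top\rig a=\bot$ for $a\neq\top$.
\item[(V)] If $e<f$ in a De Morgan monoid, then its smallest subalgebra is isomorphic to $\sbC_4$. Up to isomorphism, the simple $0$-generated De Morgan monoids are $\mathbf{2}$, $\sbC_4$ and $\sbD_4$ \cite{Sla89}.
\end{itemize}

For $\sbA\in\class{DMM}$, let $\Ret(\sbA)$ be the class of De Morgan monoids that are trivial or have $\sbA$ as a retract. Then $\class{N}$ is $\Ret(\sbC_4)$, while $\class{M}$ is the subvariety of $\class{DMM}$ defined by
\begin{equation}\label{m axioms}
e\leqslant f,\qquad x\leqslant f^2,\qquad f^2\cdot\neg\big((f\cdot x)\wedge(f\cdot\neg x)\big)\approx f^2.
\end{equation}

\begin{Theorem}\label{known}
\textup{(\cite[Thms.\,8.3, 8.6, 8.7]{MRWc})}
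\begin{enumerate}
\item Up to isomorphism, there are\/ $68$ De Morgan monoids\/ $\sbA$ that are\/ $0$-generated, all finite. The corresponding classes\/ $\Ret(\sbA)$ are the maximal PSC subquasivarieties of\/ $\class{DMM}$. The trivial algebra yields\/ $\class{OSM}$.
\item $\class{M}$ is the largest variety contained in\/ $\class{N}$.
\item A variety of De Morgan monoids is PSC iff it is contained in\/ $\VVV(\mathbf{2})$, $\VVV(\sbD_4)$, $\class{OSM}$ or\/ $\class{M}$.
\end{enumerate}
\end{Theorem}

The \emph{reflection} $\Rf(\sbA)$ of a Dunn monoid $\sbA$ (cf.\ \cite{Mey73}) is a member of $\class{M}$ whose Dunn monoid reduct extends $\sbA$. Its new elements are $\bot$, $\top$ and a copy $a'=\neg a$ of each $a\in A$. For $a,b\in A$, we have $\bot<a<b'<\top$ and $a\cdot b'=(a\rig b)'$ and $a'\cdot b'=\top$. Also, $x\bot=\bot$, and $x\top=\top$ unless $x=\bot$. For a variety $\class{K}$ of Dunn monoids, $\RRR(\class{K})$ is the variety generated by the reflections of its members.

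\begin{Theorem}\label{reflections}
\textup{(\cite[Sec.\,9]{MRWc}, \cite[Sec.\,6]{MRWb})} Let\/ $\class{K}$ be a variety of Dunn monoids.
\begin{enumerate}
\item\label{refl1} Up to isomorphism, the nontrivial FSI members of\/ $\RRR(\class{K})$ are the reflections of the FSI members of\/ $\class{K}$.
\item\label{refl2} If\/ $\sbA\in\class{K}$ and\/ $e\geqslant d\in A$, then\/ $\Rf(\sbA)/d\cong\Rf(\sbA/d)$. The classes of\/ $\Rf(\sbA)$ modulo\/ $d$ are those of\/ $\sbA$, their primed copies, $\{\bot\}$ and\/ $\{\top\}$.
\item\label{refl3} The operator\/ $\RRR$ is injective. If\/ $\RRR(\class{K})$ is SC, then so is\/ $\class{K}$.
\end{enumerate}
\end{Theorem}

\noindent
(Item (\ref{refl1}) is the result of combining \cite[Lem.\,9.3]{MRWc} with J\'onsson's Theorem.)

\section{Nested Algebras and Admissible Rules}\label{nesting section}

The construction below replaces each element of the interval $[e,f]$ in one algebra by a copy of another. When the second algebra is $\mathbf{2}$, it is essentially the device used by Meyer and Dunn \cite{MD69} to prove the admissibility of disjunctive syllogism. When the first is an odd Sugihara chain, it is closely related to the rigorous extensions of \cite{WR24}.

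\begin{Definition}
Let $\sbA$ be an FSI De Morgan monoid with $e\leqslant f$, and let $\sbC$ be a De Morgan monoid with extrema $\bot,\top$. The algebra $\sbA[\sbC]$ consists of the pairs $\langle a,c\rangle\in A\times C$ such that
\[
(c\neq\bot\;\Longrightarrow\;e\leqslant a)\quad\text{and}\quad(c\neq\top\;\Longrightarrow\;a\leqslant f).
\]
Its operations $\wedge,\vee,\neg,e$ are inherited from $\sbA\times\sbC$, and
\[
\langle a_1,c_1\rangle\cdot\langle a_2,c_2\rangle=
\begin{cases}
\langle a_1a_2,\,c_1c_2\rangle & \text{if } a_1a_2\leqslant f;\\
\langle a_1a_2,\,\top\rangle & \text{otherwise.}
\end{cases}
\]
\end{Definition}

\begin{Lemma}\label{nesting}
$\sbA[\sbC]$ is a De Morgan monoid, and the first projection is a homomorphism from\/ $\sbA[\sbC]$ onto\/ $\sbA$.
\end{Lemma}

\begin{proof}
The universe contains $\langle e,e\rangle$, and it is clearly closed under $\wedge,\vee,\neg$. It is closed under fusion: if $c_1c_2\neq\bot$, then $c_1,c_2\neq\bot$, whence $e\leqslant a_1a_2$; and if $a_1a_2\nleqslant f$, then $e\leqslant a_1a_2$, by (IV). By (IV) again, the first projection is onto, and it preserves all of the operations.

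Fusion is commutative and square-increasing, with neutral element $\langle e,e\rangle$. Consider $(\langle a_1,c_1\rangle\langle a_2,c_2\rangle)\langle a_3,c_3\rangle$. Its second co-ordinate is $\top$ if $a_1a_2a_3\nleqslant f$. Otherwise, we claim that it is $c_1c_2c_3$. This is immediate when $a_1a_2\leqslant f$. If $a_1a_2\nleqslant f$, then $e\nleqslant a_3$, so $c_3=\bot$, and the co-ordinate is $\top\cdot\bot=\bot=c_1c_2c_3$. The outcome is symmetric in the three factors, so fusion is associative.

Finally, $\langle a_1,c_1\rangle\langle a_2,c_2\rangle\leqslant\langle f,f\rangle$ iff $a_1a_2\leqslant f$ and $c_1c_2\leqslant f$, iff $\langle a_1,c_1\rangle\leqslant\neg\langle a_2,c_2\rangle$. Thus, both sides of (\ref{involution}) are equivalent to $ab\cdot\neg c\leqslant f$ in $\sbA[\sbC]$.
\end{proof}

\begin{Lemma}\label{rule}
Every algebra of the form\/ $\sbA[\sbS_3]$ satisfies
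\begin{equation}\label{rho}
x\rig e\approx e\;\Longrightarrow\;x\approx e.
\end{equation}
\end{Lemma}

\begin{proof}
Suppose $\langle a,c\rangle\rig\langle e,0\rangle=\langle e,0\rangle$. Then $\langle a,c\rangle\leqslant\langle e,0\rangle$, so $a\leqslant e\leqslant f$ and $c\leqslant 0$. If $c=-1$, then $\langle a,c\rangle\langle e,1\rangle=\langle a,-1\rangle\leqslant\langle e,0\rangle$, whence $\langle e,1\rangle\leqslant\langle a,c\rangle\rig\langle e,0\rangle=\langle e,0\rangle$, which is false. So, $c=0$. This forces $e\leqslant a$, i.e., $\langle a,c\rangle=\langle e,0\rangle$.
\end{proof}

Let $\sbB_2$ be the Dunn monoid reduct of $\mathbf{2}$. Its least element $b$ satisfies $b\rig e=e$, so (\ref{rho}) fails in $\Rf(\sbB_2)\in\class{M}$.

\begin{Theorem}\label{m not sc}
The variety\/ $\class{M}$ is not SC.
\end{Theorem}

\begin{proof}
Let $\sbA\in\class{M}$ be nontrivial and FSI. As $\sbC_4$ embeds into $\sbA$, we have $f^2\nleqslant f$. So, the only element of $\sbA[\sbS_3]$ that projects to $f^2$ is $\langle f^2,1\rangle$, the greatest element. The projection being a homomorphism, it follows that $\sbA[\sbS_3]$ inherits the last two laws in (\ref{m axioms}) from $\sbA$. It also satisfies $e\leqslant f$, so it belongs to $\class{M}$. By Lemma~\ref{nesting}, these algebras $\sbA[\sbS_3]$ generate $\class{M}$ as a variety. They satisfy (\ref{rho}), but $\class{M}$ does not, so Fact~\ref{test} applies.
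\end{proof}

\begin{Theorem}\label{68}
If\/ $\sbA$ is a nontrivial\/ $0$-generated De Morgan monoid, then\/ $\Ret(\sbA)$ is not SC.
\end{Theorem}

\begin{proof}
Let $\class{W}$ be the class of De Morgan monoids into which $\sbA$ can be mapped homomorphically. This is a variety, axiomatized by the variable-free equations true in $\sbA$. It contains $\Ret(\sbA)$, and $\sbB\times\sbA\in\Ret(\sbA)$ for all $\sbB\in\class{W}$. Thus, $\class{W}=\VVV(\Ret(\sbA))$. Let $\sbF$ be its free $\aleph_0$-generated algebra.

Suppose first that $\sbC_4\in\HHH(\sbA)$. By (V), $\class{W}$ then contains the variety $\class{W}_0$ of all De Morgan monoids with $e\leqslant f$, and $\sbF/(e\wedge f)$ is free in $\class{W}_0$. Since $\class{W}_0$ is generated by algebras of the form $\sbB[\sbS_3]$, Lemma~\ref{rule} and Fact~\ref{test} show that $\sbF/(e\wedge f)$ satisfies (\ref{rho}). By (II), therefore, $\sbF$ satisfies
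\[
x\rig e\approx e\;\Longrightarrow\;e\wedge f\leqslant x.
\]
This fails in $\Rf(\sbB_2)\times\sbA\in\Ret(\sbA)$ when $x$ is $\langle b,e\rangle$.

Now suppose $\sbC_4\notin\HHH(\sbA)$. By (V), the finite algebra $\sbA$ has a homomorphic image $\sbC\in\{\mathbf{2},\sbD_4\}$. Consider the quasi-equation
\begin{equation}\label{gamma}
e\leqslant f\vee x\;\Longrightarrow\;e\leqslant x.
\end{equation}
By (III), it holds in every FSI De Morgan monoid with $e\nleqslant f$, and hence in $\sbC$. Let $\sbB\in\class{W}$ be FSI, with $e\leqslant f$. The image of $\sbA$ in $\sbB$ is not $\sbC_4$, so $e=f$ in $\sbB$, by (V). Then $\{e\}\times C$ is a subalgebra of $\sbB[\sbC]$ isomorphic to $\sbC$, whence $\sbB[\sbC]\in\class{W}$. Moreover, $\sbB[\sbC]$ satisfies (\ref{gamma}). Indeed, if $\langle e,e\rangle\leqslant\langle f,f\rangle\vee\langle a,c\rangle$, then $e\leqslant c$ in $\sbC$, so $c\neq\bot$, and so $e\leqslant a$. Thus, $\class{W}$ is generated by algebras satisfying (\ref{gamma}). But (\ref{gamma}) fails in $\sbS_3\times\sbA\in\Ret(\sbA)$ when $x$ is $\langle -1,e\rangle$.
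\end{proof}

In view of Theorem~\ref{known}, this proves Theorem~\ref{main}(\ref{main1}).

\section{Subvarieties of Small Rank}

In this section, $\top$ and $\bot$ abbreviate the terms $f^2$ and $\neg(f^2)$, which define the extrema of every member of $\class{M}$. We identify $\sbC_4$ with the smallest subalgebra of each nontrivial member. Let
\[
\kappa(x)=(x\top\wedge e)\vee\big((\top\rig x^2)\wedge f\big)\vee(\top\rig x).
\]

\begin{Lemma}\label{kappa}
If\/ $\sbA\in\class{M}$ is nontrivial and FSI, then\/ $\kappa$ defines a retraction of\/ $\sbA$ onto\/ $\sbC_4$, and\/ $\kappa(a)=\bot$ only when\/ $a=\bot$.
\end{Lemma}

\begin{proof}
There is a retraction $h$ of $\sbA$ onto $\sbC_4$, as $\class{M}\subseteq\class{N}$. If $a\neq\bot$, then $h(a)\top=h(a\top)=\top$, by (IV), so $h(a)\neq\bot$. Applying $\neg$, we find that $h(a)=\top$ only when $a=\top$. Thus, if $h(a)=e$ then $a^2\neq\top$, and if $h(a)=f$ then $a^2=\top$. It now follows from (IV) that $\kappa(a)=h(a)$ for each of the four possible values of $h(a)$.
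\end{proof}

\begin{Definition}
Let $\sbA\in\class{M}$ be FSI, and suppose $e$ has exactly three strict lower bounds. By (III), one of them, $d$ say, is the greatest. We say that $\sbA$ \emph{lifts solutions} provided that, whenever a tuple $\bar a$ solves a finite set $\Gamma$ of equations modulo $d$, then $\Gamma$ has a solution $\bar b$ in $\sbA$ with $b_i\in\{da_i,\;d\rig a_i\}$ for all $i$.
\end{Definition}

The next proof constructs projective unifiers. It combines a switching argument, like that of Burris for discriminator varieties \cite{Bur92}, with Ghilardi's idea of composing a finite family of substitutions \cite{Ghi99}. For the connection with structural completeness, compare \cite{DS16}.

\begin{Theorem}\label{lifting}
Let\/ $\class{K}$ be a subvariety of\/ $\class{M}$ of rank at most\/ $3$. Suppose that each FSI member of\/ $\class{K}$ in which\/ $e$ has three strict lower bounds lifts solutions. Then\/ $\class{K}$ is HSC.
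\end{Theorem}

\begin{proof}
It suffices to show that every quasi-equation $\Gamma\Longrightarrow\alpha\approx\beta$ is equivalent over $\class{K}$ to an equation. Let $\bar x=x_1,\dots,x_m$ list its variables. If $\Gamma$ has no solution in $\sbC_4$, then it has none in any nontrivial member of $\class{M}$, so the quasi-equation is valid in $\class{K}$. We may therefore fix a solution $\bar c$ of $\Gamma$ in $\sbC_4$, written as a tuple of variable-free terms.

We shall find an $m$-tuple $\sigma(\bar x)$ of terms such that, in every nontrivial FSI algebra $\sbA\in\class{K}$,
\begin{equation}\label{projective}
\text{$\sigma(\bar a)$ always solves $\Gamma$, and $\sigma(\bar a)=\bar a$ whenever $\bar a$ solves $\Gamma$.}
\end{equation}
Then (\ref{projective}) holds throughout $\class{K}$, by subdirect decomposition, whence the quasi-equation is equivalent over $\class{K}$ to $\alpha(\sigma(\bar x))\approx\beta(\sigma(\bar x))$.

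Define terms
\[
\gamma=e\wedge\bigwedge_{(\varphi\approx\psi)\in\Gamma}(\varphi\leftrightarrow\psi)
\qquad\text{and}\qquad
\delta=e\wedge\bigwedge_{i=1}^m\big(x_i\leftrightarrow\kappa(x_i)\big).
\]
By (II), a tuple solves $\Gamma$ modulo $d$ iff $d\leqslant\gamma$ at that tuple. In particular, it solves $\Gamma$ iff $\gamma=e$. The lower bounds of $e$ in $\sbA$ form a chain, because there are at most four of them and $e$ is join-prime. We build $\sigma$ by composing term-defined maps on tuples, each of which fixes all solutions of $\Gamma$. At every stage, $\gamma$ and $\delta$ are evaluated at the current tuple $\bar a$.

\emph{Step 1.} Replace each $a_i$ by $(a_i\wedge\gamma\top)\vee(c_i\wedge\neg(\gamma\top))$. By (I) and (IV), this leaves $\bar a$ unchanged if $\gamma\neq\bot$, and it produces $\bar c$ otherwise. From now on, therefore, $\gamma\neq\bot$.

\emph{Step 2.} Replace each $a_i$ by
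\begin{equation}\label{step2}
\gamma a_i\;\vee\;\big(e\wedge(\gamma\rig\delta)\big)\cdot\kappa(a_i).
\end{equation}
As $\bot\neq\gamma\leqslant e$, Lemma~\ref{kappa} gives $\kappa(\gamma)=e$, so the tuple $\kappa(\bar a)$ solves $\Gamma$. It is congruent to $\bar a$ modulo $\delta$, whence $\delta\leqslant\gamma$. Also, $\kappa(\delta)=e$, so $\delta\neq\bot$.

If $\delta=\gamma$, then $\gamma a_i\leqslant\kappa(a_i)$, and (\ref{step2}) equals $\kappa(a_i)$. So, we obtain a solution, which is $\bar a$ itself if $\gamma=e$. If $\delta<\gamma$, then $e\wedge(\gamma\rig\delta)=\delta$, by (I). Since $\delta\kappa(a_i)=\delta\delta\kappa(a_i)\leqslant\delta a_i\leqslant\gamma a_i$, the value of (\ref{step2}) is now $\gamma a_i$. Again, a solution is left unchanged.

The only case in which we may not yet have a solution is $\bot<\delta<\gamma<e$. Then $\sbA$ lifts solutions, $\gamma$ is the greatest strict lower bound $d$ of $e$, and the new tuple solves $\Gamma$ modulo $d$.

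\emph{Step 3.} For each $J\subseteq\{1,\dots,m\}$ in turn, replace $a_i$ by $\gamma\rig a_i$ if $i\in J$, and by $\gamma a_i$ if $i\notin J$. These maps fix solutions. In the remaining case, they preserve the class of each $a_i$ modulo $d$, so $\gamma$ stays equal to $d$ until a solution is reached. The elements $da_i$ and $d\rig a_i$ depend only on the class of $a_i$, by (II). As $\sbA$ lifts solutions, one of the sets $J$ therefore produces a solution, and the later maps fix it.
\end{proof}

\begin{Corollary}\label{rank 2}
Every subvariety of\/ $\class{M}$ of rank at most\/ $2$ is HSC.
\end{Corollary}

The join of the six covers of $\VVV(\sbC_4)$ within $\class{M}$ has rank $2$, so Corollary~\ref{rank 2} extends \cite[Thm.\,8.13]{MRWb}. No finiteness assumption is needed.

\section{Tagged Chains}\label{chain section}

We now construct simple totally ordered Dunn monoids $\sbD$, each with a homomorphic pre-image $\sbD^+$ in which certain elements are doubled. An embedding of $\sbD$ into $\sbD^+$ would have to choose the lower copy at the start of a certain path, to repeat that choice at every step, and to choose the upper copy at the end. This is impossible for a finite path, while an infinite path causes no difficulty for any finite set of equations. In Section~\ref{complexity section}, the length of the path will be the input of a Turing machine.

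\begin{Definition}\label{tag def}
A \emph{tag} of a simple totally ordered Dunn monoid $\sbD$ is a pair $\langle p,q\rangle$ of elements such that
\[
e<p<q=q\rig q^2<p\rig pq.
\]
Given a tag, we define
\begin{gather*}
o=p\rig pq,\qquad \nu(x)=p\rig qx,\qquad P=\{x\in D: o\leqslant x\text{ and }qx<ox\},\\
G(x,y)\iff o(o\rig xy)=xy,\qquad\quad U(x)\iff x<x\rig x^2.
\end{gather*}
For $Q\subseteq P$, let $Q^*=Q\cup\{b\in D: p\rig b\in Q\text{ and }p(p\rig b)=b\}$. Put
\[
Z=\{e,p,q\}\cup P^*\quad\text{and}\quad Z_u=Z\setminus\{x\in P:x\leqslant u\}^*\quad(u\in P).
\]
The \emph{live} pairs are $\{e,z\}$ for $z\in Z$, and $\{p,x\}$ and $\{q,x\}$ for $x\in P$.
\end{Definition}

\begin{Definition}\label{plus def}
With this notation, the chain $D^+$ is obtained from $D$ by inserting a new element $z^+$ immediately above each $z\in Z$. Let $\pi\colon D^+\rig D$ erase the superscripts. The algebra $\sbD^+$ has the lattice operations of this chain, and its distinguished element is $e^+$. For $u,v\in D^+$, with $c=\pi(u)\rig\pi(v)$, we define
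\begin{align*}
u\cdot v&=\begin{cases}(ab)^+&\text{if $u=a^+$, $v=b^+$, $\{a,b\}$ is live and $ab\in Z$;}\\ \pi(u)\pi(v)&\text{otherwise;}\end{cases}\\
u\rig v&=\begin{cases}c^+&\text{if $c\in Z$ and $u\cdot c^+\leqslant v$;}\\ c&\text{otherwise.}\end{cases}
\end{align*}
For $W\subseteq Z$, let $s_W\colon D\rig D^+$ send $a$ to $a^+$ if $a\in W$, and to $a$ otherwise. A map $s$ \emph{respects} an instance $a*b=c$ of an operation $*$ if $s(a)*s(b)=s(c)$.
\end{Definition}

Clearly, $\pi$ is a homomorphism, and each $s_W$ is an order embedding. All elements of $Z$ dominate $e$, and $e\in Z_u$ for all $u\in P$. So, if $\sbD^+$ is a Dunn monoid, then its neutral element has exactly two strict lower bounds, and the kernel of $\pi$ is congruence modulo the greater one.

Let $\tau$ be a universal sentence in the signature $\langle o,\nu,G,U\rangle$.

\begin{Definition}\label{tau chain}
A \emph{$\tau$-chain} is a simple totally ordered Dunn monoid $\sbD$ that either has no tag, or has exactly one tag $\langle p,q\rangle$ and satisfies the following conditions.
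\begin{itemize}
\item[(C1)] $\sbD^+$ is a Dunn monoid.
\item[(C2)] $s_Z$ respects all instances of $\cdot$ and $\rig$, except possibly $pq$ and $qp$.
\item[(C3)] We have $o\in P$, and $x<\nu(x)\in P$ for all $x\in P$, and $\langle P;o,\nu,G,U\rangle\models\tau$.
\item[(C4)] If $u\in P$ and $U(u)$, then $s_{Z_u}$ respects every instance $a*b=c$ of $\cdot$ or $\rig$ in which $u\notin\{a,b,c\}$.
\end{itemize}
We denote by $\class{C}_\tau$ the isomorphic closure of the class comprising
\begin{itemize}
\item[(a)] the trivial Dunn monoids and the $\tau$-chains;
\item[(b)] the algebras $\sbD^+$, where $\sbD$ is a $\tau$-chain with a tag;
\item[(c)] the totally ordered Dunn monoids $\sbE$ with the following properties: $e$ has exactly two strict lower bounds; if $d$ is the greater one, then the class of $e$ modulo $d$ is $\{d,e\}$; the algebra $\sbE/d$ has no tag; and the map sending each class to its greatest element is a homomorphism from $\sbE/d$ into $\sbE$.
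\end{itemize}
Let $\class{K}_\tau=\VVV(\class{C}_\tau)$.
\end{Definition}

\begin{Lemma}\label{basis}
The FSI members of\/ $\class{K}_\tau$ are just the members of\/ $\class{C}_\tau$. The variety\/ $\RRR(\class{K}_\tau)$ is semilinear and has rank at most\/ $3$. Finite equational bases for\/ $\class{K}_\tau$ and\/ $\RRR(\class{K}_\tau)$ can be computed from\/ $\tau$.
\end{Lemma}

\begin{proof}
The notions in Definitions~\ref{tag def} and \ref{plus def} are given by quantifier-free formulas in $p,q$, once $D^+$ is represented as two tagged copies of $D$ and $Z$. So, the $\tau$-chains are axiomatized by a first-order sentence that is computable from $\tau$. The same is then true of $\class{C}_\tau$, since congruence modulo $d$ is definable, and in (b) there is at most one order isomorphism $\sbE\cong(\sbE/d)^+$ commuting with the maps onto $\sbE/d$. Thus, $\class{C}_\tau$ is closed under $\PPU$. It is closed under $\HHH$, by (II).

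We check closure under $\SSS$. A nontrivial subalgebra $\sbB$ of a $\tau$-chain $\sbD$ is simple. If $\sbB$ has a tag, then this is the tag of $\sbD$, and $\sbB^+$ is the subalgebra $\pi^{-1}[B]$ of $\sbD^+$. In that case, (C1)--(C4) pass to $\sbB$, as $\tau$ is universal. So, $\sbB$ is a $\tau$-chain.

Now let $\sbB$ be a subalgebra of an algebra $\sbE$ of type (b) or (c), and let $d$ be the greatest strict lower bound of the neutral element $e$ of $\sbE$. If $d\notin B$, then $\sbB$ embeds into $\sbE/d$, because $e\wedge(a\leftrightarrow b)=d$ whenever $a,b$ are distinct and congruent modulo $d$. If $B=\{d,e\}$, then $\sbB$ is simple and has no tag. Otherwise, $d\in B$ and $\sbB/d$ is nontrivial, so $B$ contains both strict lower bounds of $e$, and also the endpoints of every class that it meets. If $\sbB/d$ has a tag, then $\sbE$ and $\sbB$ have type (b). If not, then $\sbB$ has type (c); when $\sbE$ has type (b), this follows from (C2).

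The members of $\class{C}_\tau$ are chains, hence FSI, so the first assertion follows from J\'onsson's Theorem. The second follows from Theorem~\ref{reflections}(\ref{refl1}). That theorem also shows that the FSI members of $\RRR(\class{K}_\tau)$ are axiomatized by a sentence $\Phi$ computable from $\tau$, because $B=\{a:a\neq\bot\text{ and }a^2\neq\top\}$ in any reflection $\Rf(\sbB)$.

Let $\Psi$ be a sentence axiomatizing the FSI De Morgan monoids. Together with the equations valid in $\RRR(\class{K}_\tau)$, it implies $\Phi$. By compactness, there is a finite set $\Sigma$ of equations such that $\Phi$ is logically equivalent to the conjunction of $\Psi$ and $\Sigma$. We can find such a $\Sigma$ by enumerating first-order proofs. It axiomatizes $\RRR(\class{K}_\tau)$ relative to $\class{DMM}$, as a variety is determined by its FSI members. The same argument applies to $\class{K}_\tau$.
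\end{proof}

It remains to supply examples. A \emph{standard structure} has the form
\[
\alg{N}(n,H)=\langle\omega;\,0,\ k\mapsto k+1,\ H,\ \{0,\dots,n-1\}\rangle,
\]
where $n\geq 1$ and $H$ is a symmetric relation on $\omega$ containing $\{0\}\times\omega$.

\begin{Definition}\label{model def}
For such $n$ and $H$, let $\sbD(n,H)$ be the chain $-\infty<e<X<Y<\infty$, where $X$ and $Y$ are the chains
\begin{align*}
X\colon&\quad p<q<x_0<w_0<\dots<x_{n-1}<w_{n-1}<x_n<x_{n+1}<\cdots,\\
Y\colon&\quad y_{-1}<y_0<y_1<\cdots.
\end{align*}
(Thus, $w_k$ exists only for $k<n$.) Fusion is commutative, $-\infty$ is absorbing and $e$ is neutral. On $X$, we put
\begin{gather*}
p^2=y_{-1},\qquad pq=y_0,\qquad q^2=y_1,\\
px_k=y_{3k},\qquad pw_k=y_{3k+1},\qquad qx_k=y_{3k+3},\qquad qw_k=y_{3k+4},
\end{gather*}
and, for $a\in\{x_j,w_j\}$ and $b\in\{x_k,w_k\}$,
\[
ab=\begin{cases}y_{3(j+k)+4}&\text{if }\langle j,k\rangle\in H;\\ y_{3(j+k)+5}&\text{otherwise.}\end{cases}
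\]
All other products of two elements above $e$ are $\infty$.
\end{Definition}

\begin{Lemma}\label{model}
The algebra\/ $\sbD=\sbD(n,H)$ is a simple Dunn monoid whose only tag is\/ $\langle p,q\rangle$, and\/ $\langle P;o,\nu,G,U\rangle\cong\alg{N}(n,H)$. If\/ $\alg{N}(n,H)\models\tau$, then\/ $\sbD$ is a\/ $\tau$-chain.
\end{Lemma}

\begin{proof}
Fusion is associative, as any product of three elements strictly above $e$ is $\infty$. Inspection of the table shows that it is isotone, so it is square-increasing. If $a>e$ and $b\neq\infty$, then $\{c:ac\leqslant b\}$ is a finite non-empty subset of $\{-\infty,e\}\cup X$, so $a\rig b$ exists. The other residuals are $e\rig b=b$ and $-\infty\rig b=\infty=a\rig\infty$. Thus, $\sbD$ is a Dunn monoid, which is simple by (II). Note that $a\rig b\in Y$ only when $a=e$.

For $b\in X$, let $b^\sharp$ be its successor in $X$. If $a\in X$, then $b<a\rig ab$ iff $ab=ab^\sharp$. From the table, this happens just when
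\begin{itemize}
\item $a\geqslant x_0$ and $b=x_k$ with $k<n$, or
\item $b=q$ and $a$ is $p$ or one of the $w_j$.
\end{itemize}
In particular, $b=b\rig b^2$ for all $b\in X$, except for the $x_k$ with $k<n$. Both entries of a tag must belong to $X$, so the only tag is $\langle p,q\rangle$, and $U(x_k)$ holds iff $k<n$.

Next, $o=x_0$ and $\nu(x_k)=x_{k+1}$. Since $qx_k<y_{3k+4}=ox_k$ and $qw_k=ow_k$, we have $P=\{x_k:k\in\omega\}$. The multiples of $o$ in $Y$ are $y_0$, $y_3$ and the elements $y_{3k+4}$, so $G(x_j,x_k)$ holds iff $\langle j,k\rangle\in H$. This establishes the isomorphism, and hence (C3) when $\alg{N}(n,H)\models\tau$. Moreover,
\[
Z=\{e,p,q\}\cup\{x_k,\,y_{3k}:k\in\omega\}.
\]
Reading the indices modulo $3$, we obtain
\begin{equation}\label{live}
ab\in Z\quad\text{iff}\quad\{a,b\}\text{ is live or }\{a,b\}=\{p,q\}.
\end{equation}

(C1) Fusion in $\sbD^+$ is commutative, with neutral element $e^+$. If none of $u,v,w$ is $e^+$, then $(uv)w$ carries no superscript, because an element of $Y$ forms a live pair only with $e$. So, $(uv)w=\pi(u)\pi(v)\pi(w)$, and associativity follows.

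Suppose $u<u_1$ but $uv>u_1v$. Then $u=a^+$ and $v=b^+$ for a live pair $\{a,b\}$, while $a<\pi(u_1)$ and $ab=\pi(u_1)b$. But, by the table, increasing one factor of a live pair strictly increases the product. So, fusion is isotone. It is therefore square-increasing, since the two elements below $e^+$ are idempotent.

Let $c=\pi(u)\rig\pi(v)$. Then $uc\leqslant v$, and $uw\leqslant v$ implies $\pi(w)\leqslant c$. Thus, $u\rig v$, as defined, is the greatest $w$ with $uw\leqslant v$.

(C2) For fusion, this follows from (\ref{live}). If $c=a\rig b\in Z$, then $s_Z(a)c^+\leqslant s_Z(b)$, because $ac\leqslant b$ and $s_Z(b)$ is the greatest pre-image of $b$. So, $s_Z(a)\rig s_Z(b)=c^+$. If $c\notin Z$, there is nothing to prove.

(C4) Let $u=x_k$, where $k<n$. Put $W=Z_u=Z\setminus\{x_j,y_{3j}:j\leq k\}$ and $s=s_W$. For each live pair $\{a,b\}$ other than $\{q,x_k\}$, we have $ab\in W$ iff $a,b\in W$. Also, $pq=y_0\notin W$. By (\ref{live}), therefore, $s$ respects every instance of fusion in which neither factor is $x_k$.

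Let $c=a\rig b$, where $x_k\notin\{a,b,c\}$. We may assume that $c\in Z$. If $c\in W$, then $s(a)c^+=s(ac)\leqslant s(b)$, so $s(a)\rig s(b)=c^+$, as required. If $c\notin W$, we must show that $s(a)c^+>s(b)$. When $c\in Y$, this holds because $a=e$ and $b=c$. Otherwise, $c=x_j$ for some $j<k$, and
\[
ax_j\leqslant b<aw_j.
\]
This forces $a\in\{e,p,q\}$. Then $aw_j$ covers $ax_j$, so $b=ax_j\in\{x_j,y_{3j},y_{3j+3}\}$. As $j<k$, we have $b\notin W$, whence $s(a)c^+=b^+>b=s(b)$.
\end{proof}

\begin{Lemma}\label{no embedding}
For every\/ $\tau$, the algebra\/ $\sbD=\sbD(n,H)$ embeds into no member of\/ $\class{C}_\tau$ of type\/ \textup{(b)} or\/ \textup{(c)}.
\end{Lemma}

\begin{proof}
Suppose $g$ embeds $\sbD$ into such an algebra $\sbE$. The class of the neutral element of $\sbE$ modulo $d$ has only two elements, so the induced map $\sbD\rig\sbE/d$ is not constant. As $\sbD$ is simple, this map is an embedding. Then $\sbE/d$ has a tag, so we may assume that $\sbE=\sbB^+$, where $\sbB$ extends $\sbD$ and has the same tag. Thus, $g$ is a homomorphism $\sbD\rig\sbD^+$ with $\pi(g(a))=a$ for all $a$.

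Each $a\in\{p,q,x_n\}$ satisfies $a=a\rig a^2$ and $a^2\notin Z$. By Definition~\ref{plus def}, therefore,
\[
g(a)=g(a)\rig g(a^2)=a^+\quad\text{for }a\in\{p,q,x_n\}.
\]
The pair $\{p,q\}$ is not live, so $g(y_0)=p^+q^+=y_0$. If $g(y_{3k})=y_{3k}$, then $p^+g(x_k)=y_{3k}$, which forces $g(x_k)=x_k$, and then $g(y_{3k+3})=q^+x_k=y_{3k+3}$. By induction, $g(x_k)=x_k$ for all $k$. This contradicts $g(x_n)=x_n^+$.
\end{proof}

We can now complete the proof of Theorem~\ref{main}(\ref{main2}).

\begin{Theorem}\label{continuum}
The variety\/ $\class{M}$ has\/ $2^{\aleph_0}$ semilinear HSC subvarieties of rank\/ $2$, and\/ $2^{\aleph_0}$ semilinear structurally incomplete subvarieties of rank\/ $3$.
\end{Theorem}

\begin{proof}
Let $\tau$ be logically valid, and let $\sbD_{(n)}=\sbD(n,\omega\times\omega)$. For each non-empty set $J$ of positive integers, put
\[
\class{A}_J=\VVV\{\sbD_{(n)}:n\in J\}\quad\text{and}\quad\class{B}_J=\VVV\{\sbD_{(n)}^+:n\in J\},
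\]
so $\class{A}_J\subseteq\class{B}_J\subseteq\class{K}_\tau$. An ultraproduct of the algebras $\sbD_{(n)}^+$ has type (b). By Lemma~\ref{no embedding}, it has no subalgebra isomorphic to any $\sbD_{(m)}$. So, $\QQQ\{\sbD_{(n)}^+:n\in J\}$ omits the simple algebras $\sbD_{(m)}$, and $\class{B}_J$ is not SC, by Fact~\ref{test}.

Suppose $\sbD_{(m)}\in\class{B}_J$. By J\'onsson's Theorem and the congruence extension property, $\sbD_{(m)}$ embeds into a homomorphic image of such an ultraproduct. This image must be the corresponding ultraproduct of the algebras $\sbD_{(n)}$, $n\in J$. The existential sentence saying that there is a tag for which $U(\nu^{m-1}(o))$ holds and $U(\nu^m(o))$ fails is true in $\sbD_{(n)}$ only for $n=m$. Thus, $m\in J$. It follows that both $J\mapsto\class{A}_J$ and $J\mapsto\class{B}_J$ are injective.

The nontrivial FSI members of $\class{A}_J$ are simple, by J\'onsson's Theorem, so $\RRR(\class{A}_J)$ has rank $2$, while $\RRR(\class{B}_J)$ has rank $3$. Now apply Corollary~\ref{rank 2} and Theorem~\ref{reflections}(\ref{refl3}).
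\end{proof}

\section{The Complexity of Structural Completeness}\label{complexity section}

A Turing machine is \emph{total} if it halts on every input $m\in\omega$. The set of total machines is $\Pi^0_2$-complete \cite[Ch.\,IV]{Soa87}. The next lemma is the usual coding of computations by tilings, adapted to our signature.

\begin{Lemma}\label{coding}
From a Turing machine\/ $T$, we can compute a universal sentence\/ $\tau$ in the signature\/ $\langle o,\nu,G,U\rangle$ with the following properties.
\begin{enumerate}
\item\label{coding1} If\/ $T$ is total, then every model of\/ $\tau$ satisfies\/ $U(\nu^k(o))$ for all\/ $k\in\omega$.
\item\label{coding2} If\/ $T$ is not total, then\/ $\tau$ is true in some standard structure.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $T$ has one tape, with cells $0,1,2,\dots$, and that it never leaves the tape. On input $m$, it starts at an end-marker in cell $0$, cells $1,\dots,m$ contain strokes, and the others are blank. Let \emph{colours} $1,\dots,c$ code the contents of a cell, together with the state if the head is there. In a run, the colour $t(i+1,j)$ of cell $j$ at time $i+1$ is determined by $t(i,j-1)$, $t(i,j)$ and $t(i,j+1)$ (by the last two if $j=0$).

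Put $N=c+2$. Call $x$ a \emph{node} if $G(x,x)$, and say that a pair $\langle x,y\rangle$ of nodes has colour $a$ if $G(\nu(x),\nu^{a+1}(y))$. The sentence $\tau$ asserts the following.
\begin{itemize}
\item $U(o)$ holds, and $U(\nu(x))$ implies $U(x)$.
\item The element $o$ is a node, and if $x$ is a node, then so is $\nu^N(x)$.
\item Each pair of nodes has exactly one colour, and this colour does not code a halting state.
\item The pair $\langle o,o\rangle$ has the initial colour of cell $0$. For each node $y$, the colour of $\langle o,\nu^N(y)\rangle$ is a stroke if $U(\nu^N(y))$, and is blank otherwise.
\item The colours obey the transition rules, where $o$ plays the role of $0$, and $\nu^N$ that of the successor function, in both co-ordinates.
\end{itemize}

If some $U(\nu^k(o))$ fails in a model of $\tau$, then there exists $m$ such that $U(\nu^{Nj}(o))$ holds exactly for $j\leq m$. The colours of the pairs $\langle\nu^{Ni}(o),\nu^{Nj}(o)\rangle$ then form a non-halting run on input $m$. This proves (\ref{coding1}).

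Conversely, let $t$ be a non-halting run on input $m$. Let $H$ be the least symmetric relation containing $\{0\}\times\omega$ and all pairs $\langle Ni,Ni\rangle$ and $\langle Ni+1,\,Nj+t(i,j)+1\rangle$. Comparing residues modulo $N$, we see that the nodes are the multiples of $N$, and that the only colour of $\langle Ni,Nj\rangle$ is $t(i,j)$. Hence, $\alg{N}(Nm+1,H)\models\tau$.
\end{proof}

\begin{Theorem}\label{reduction}
Let\/ $T$ and\/ $\tau$ be as in Lemma~\textup{\ref{coding}}. If\/ $T$ is total, then\/ $\RRR(\class{K}_\tau)$ is HSC. Otherwise, $\RRR(\class{K}_\tau)$ is not SC.
\end{Theorem}

\begin{proof}
Suppose $T$ is total. We verify the hypothesis of Theorem~\ref{lifting}. By Lemma~\ref{basis} and Theorem~\ref{reflections}, it suffices to show that $\Rf(\sbE)$ lifts solutions whenever $\sbE\in\class{C}_\tau$ has type (b) or (c). Let $\sbD=\sbE/d$, and identify $\Rf(\sbE)/d$ with $\Rf(\sbD)$. Let $\bar a$ solve a finite set $\Gamma$ of equations in $\Rf(\sbD)$. Let $F$ be the finite set of all $b\in D$ such that $b$ or $b'$ is the value at $\bar a$ of a subterm occurring in $\Gamma$.

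We claim that there is a map $s\colon D\rig E$ that selects an endpoint of each class, preserves the neutral element, and respects every instance $a*b=c$ of $\cdot$ or $\rig$ with $a,b,c\in F$. For type (c), we select the greatest elements. For type (b), the elements $\nu^k(o)$, $k\in\omega$, are distinct members of $P$, by (C3), and they all satisfy $U$, by Lemma~\ref{coding}(\ref{coding1}). One of them, $u$ say, lies outside $F$. Then $s=s_{Z_u}$ will do, by (C4).

Extend $s$ to $\Rf(\sbD)$ by putting $s(b')=s(b)'$ and fixing $\bot,\top$. The extension still selects endpoints of classes, by Theorem~\ref{reflections}(\ref{refl2}). It is an order embedding between chains, and it preserves $\neg$ and $e$. It also respects the instances of fusion that arise in evaluating $\Gamma$ at $\bar a$. Indeed, these have the form $bc$ or $b\cdot c'=(b\rig c)'$, where $b$, $c$ and the relevant result belong to $F$, or else they are products that equal $\bot$ in both algebras or $\top$ in both. By induction on subterms, $s(\bar a)$ solves $\Gamma$ in $\Rf(\sbE)$. So, $\RRR(\class{K}_\tau)$ is HSC.

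Now suppose $T$ is not total. By Lemmas~\ref{coding}(\ref{coding2}) and \ref{model}, some $\sbD=\sbD(n,H)$ is a $\tau$-chain. Let $\class{L}$ be obtained from $\class{C}_\tau$ by deleting the simple algebras that have a tag. Each deleted algebra $\sbB$ is a homomorphic image of $\sbB^+\in\class{L}$, so $\VVV(\class{L})=\class{K}_\tau$. Also, $\class{L}$ is elementary. If $\class{K}_\tau$ were SC, then Fact~\ref{test} would place the simple algebra $\sbD$ in $\III\SSS\PPU(\class{L})=\III\SSS(\class{L})$. But $\sbD$ embeds into no trivial algebra, into no simple algebra without a tag and, by Lemma~\ref{no embedding}, into no algebra of type (b) or (c). So, $\class{K}_\tau$ is not SC. Neither is $\RRR(\class{K}_\tau)$, by Theorem~\ref{reflections}(\ref{refl3}).
\end{proof}

In the next result, a variety is presented by a finite equational basis.

\begin{Corollary}\label{complete}
For varieties of De Morgan monoids, and likewise for varieties of Dunn monoids, hereditary structural completeness is\/ $\Pi^0_2$-complete, and structural completeness is\/ $\Pi^0_2$-hard. In the former signature, hardness is witnessed by semilinear subvarieties of\/ $\class{M}$ of rank at most\/ $3$.
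\end{Corollary}

\begin{proof}
For De Morgan monoids, hardness follows from Lemma~\ref{basis} and Theorem~\ref{reduction}. For Dunn monoids, we use $\class{K}_\tau$, which we showed not to be SC when $T$ is not total. If $T$ is total, then every subvariety of $\class{K}_\tau$ is SC, by Theorems~\ref{reduction} and \ref{reflections}(\ref{refl3}). Each subquasivariety of $\class{K}_\tau$ then coincides with the variety that it generates, by Fact~\ref{test}, so $\class{K}_\tau$ is HSC.

By compactness, a finitely based variety $\class{K}$ is HSC iff every quasi-equation is equivalent over $\class{K}$ to some finite set of equations. Such equivalences are recursively enumerable, by the completeness theorem, so this condition is $\Pi^0_2$.
\end{proof}

\begin{Remark}\label{no classification}
Inclusion in some member of a recursively enumerable list of finitely based varieties is a $\Sigma^0_1$ condition on a finite basis. Theorem~\ref{known} describes passive structural completeness in this way. Omission of every member of a recursively enumerable list of finite algebras is a $\Pi^0_1$ condition; the theorems of Citkin and Rybakov have this form. Finite Boolean combinations of such conditions are $\Delta^0_2$. By Corollary~\ref{complete}, none of them characterizes the SC or the HSC subvarieties of $\class{M}$.
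\end{Remark}

A variety is SC iff, for each quasi-equation that fails in it, some substitution turns the premises into valid equations and the conclusion into an invalid one \cite{Ber91}. For finitely based varieties, this is a $\Pi^0_3$ condition. We have not determined whether it is $\Pi^0_3$-complete for De Morgan monoids.

\end{document}
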